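\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Gaussian fluctuation for the\\ parabolic Anderson model on a long interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\frac12\partial_x^2u+u\,\eta$ on $[0,L]$, where $\eta$ is space-time white noise and the boundary conditions are Neumann, Dirichlet or periodic. Pu proved a functional central limit theorem for $\int_0^Lu(t,x)\,\d x$ as $L\to\infty$, with a total variation bound of order $L^{-1/2}$ at fixed times. We give a short proof of both results by It\^o calculus. The main observation is that the spatial average of $u^2$ satisfies a scalar renewal equation, up to a random error of order $L^{-1/2}$. The proof needs no Malliavin calculus, no asymptotics of Wiener chaoses and no Gaussian bounds on the heat kernel.
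\end{abstract}

\noindent{\it Running head:} A short proof of the CLT for PAM.

\section{Introduction}

Let $T>0$ and $L\ge1$, and let $\eta$ be a space-time white noise. The \emph{parabolic Anderson model} on $[0,L]$ with flat initial data is the equation
\begin{equation}\label{PAM}
\begin{cases}
\partial_tu(t,x)=\frac12\partial_x^2u(t,x)+u(t,x)\,\eta(t,x),& 0<t\le T,\ x\in[0,L],\\
u(0)\equiv1.
\end{cases}
\end{equation}
We impose Neumann, Dirichlet or periodic boundary conditions and write $G_t(x,y)$ for the corresponding heat kernel; see the Appendix. Put $m(t,x)=\int_0^LG_t(x,y)\,\d y$ and $m(0,x)=1$. By the solution to \eqref{PAM} we mean, as in Walsh \cite{Walsh}, the predictable field with bounded second moments such that
\begin{equation}\label{mild}
u(t,x)=m(t,x)+\int_0^t\!\int_0^LG_{t-s}(x,y)u(s,y)\,\eta(\d s\,\d y).
\end{equation}
Its centered spatial average is
\[
\mathcal S_{L,t}=\frac1L\int_0^L\{u(t,x)-\E[u(t,x)]\}\,\d x .
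\]
Our purpose is to give a short proof of the following result.

\begin{theorem}[Pu \cite{Pu}]\label{th:FCLT}
Let $B$ be a standard Brownian motion and let
\begin{equation}\label{f}
f(t)=2\e^{t/4}\int_{-\infty}^{\sqrt{t/2}}\frac{\e^{-y^2/2}}{\sqrt{2\pi}}\,\d y .
\end{equation}
For each $T>0$ and each of the three boundary conditions, the process $\sqrt L\,\mathcal S_{L,\bullet}$ converges in law in $C[0,T]$ to $\int_0^\bullet\sqrt{f(t)}\,\d B_t$ as $L\to\infty$.
\end{theorem}

Results of this kind go back to Huang et al \cite{HNV}, who treated the stochastic heat equation on $\R$ by the Malliavin--Stein method (see Nourdin and Peccati \cite{NP}). Pu \cite{Pu} carried the method over to the interval, where stationarity is in general lost. That proof first bounds the Malliavin derivative of $u$ pointwise and uniformly in $L$, using Gaussian bounds for the Neumann and Dirichlet kernels and a theta function inequality for the periodic one. It then finds $f$ by computing the limit of every term of the chaos expansion. A variance estimate through the Poincar\'e inequality, a multivariate normal approximation and a tightness estimate complete it.

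The only other proof that we know is contained in Nishino's extension to the stochastic cable equation \cite{Nishino}, and it follows the same plan. On the whole line, Li and Milesis \cite{LM} have recently avoided Malliavin derivatives by localizing the noise; they obtain bounds in Kolmogorov distance at a fixed time.

We also reprove the quantitative result of \cite{Pu}. Let $d_{\rm TV}(X,Y)=\sup_A|\P(X\in A)-\P(Y\in A)|$, where $A$ runs over the Borel subsets of $\R$.

\begin{theorem}[Pu \cite{Pu}]\label{th:TV}
Let $t>0$. There is a constant $c(t)$ such that, for each of the three boundary conditions and every $L\ge1$,
\[
d_{\rm TV}\left(\frac{\mathcal S_{L,t}}{\sqrt{\Var(\mathcal S_{L,t})}}\,,\ {\rm N}(0,1)\right)\le\frac{c(t)}{\sqrt L}.
\]
\end{theorem}

The idea is as follows. Apart from a boundary term in the Dirichlet case, $\sqrt L\,\mathcal S_{L,t}$ is a martingale with quadratic variation $\int_0^tQ_L(s)\,\d s$, where
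\begin{equation}\label{Q}
Q_L(t)=\frac1L\int_0^Lu(t,x)^2\,\d x .
\end{equation}
One application of It\^o's formula shows that this \emph{random} function satisfies
\begin{equation}\label{idea}
Q_L(t)=1+\int_0^t\frac{Q_L(s)}{\sqrt{4\pi(t-s)}}\,\d s+O(L^{-1/2})\qquad\text{in }L^2(\Omega).
\end{equation}
Gronwall's lemma then gives $Q_L=f+O(L^{-1/2})$. This single step shows that the quadratic variation concentrates and identifies its limit, so Theorem \ref{th:FCLT} follows by a time change. For Theorem \ref{th:TV} we add one integration by parts, obtained from Girsanov's theorem.

\begin{remark}
Pu \cite[Remark 3.6]{Pu} noticed that $\lim_{L}\E[Q_L(t)]$, whose existence is proved there by the chaos expansion, solves the renewal equation in \eqref{idea}. Our point is that the equation holds approximately before expectations are taken. This uses the linearity of the noise coefficient in \eqref{PAM}.
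\end{remark}

\begin{remark}
The remaining tools are known. Convergence of the quadratic variation was used to prove Gaussian fluctuations of stochastic heat equations in dimensions $d\ge2$ by Comets et al \cite{CCM}, Cosco et al \cite{CNN}, and Dunlap and Graham \cite{DG}, among others. Our use of It\^o's formula is an elementary case of the mild It\^o formula of Da Prato et al \cite{DJR}. The weighted norms in Lemma \ref{lem:mom} come from Foondun and Khoshnevisan \cite{FK}, and integration by parts through Girsanov's theorem is due to Bismut \cite{Bismut}. The variable $\Gamma$ in Proposition \ref{pr:IBP} plays the part of the inner product $\langle DF,v\rangle$ in \cite{HNV,Pu}.
\end{remark}

Section \ref{sec:pre} recalls some classical facts and bounds the moments of $u$. We establish \eqref{idea} in Section \ref{sec:QV} and deduce the two theorems in Section \ref{sec:proofs}. The Appendix proves the three heat kernel estimates that we need. Propositions \ref{pr:Girsanov}, \ref{pr:Stein} and \ref{pr:IBP} serve only for Theorem \ref{th:TV}.

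Throughout, $\|\cdot\|_k$ is the norm of $L^k(\Omega)$ and $(G_tg)(x)=\int_0^LG_t(x,y)g(y)\,\d y$. We set $V(t)=\int_0^tf(s)\,\d s$. Constants $C$ may change from line to line. They depend only on $T$ and on the order of the moment involved, and never on $L$.

\section{Preliminaries}\label{sec:pre}

\subsection{Stochastic integrals}

We work with the augmented filtration of $\eta$. If $g$ is a square integrable predictable field on $[0,T]\times[0,L]$, then $\int_0^t\int_0^Lg\,\d\eta$ is a continuous martingale with quadratic variation $\int_0^t\int_0^Lg^2\,\d y\,\d s$. The inequalities of Burkholder and Minkowski give, for $k\ge2$ and a constant $z_k$,
\begin{equation}\label{BDG}
\left\|\int_0^t\!\int_0^Lg(s,y)\,\eta(\d s\,\d y)\right\|_k^2\le z_k\int_0^t\!\int_0^L\|g(s,y)\|_k^2\,\d y\,\d s .
\end{equation}
If $g$ also depends measurably on $x\in[0,L]$ and is square integrable in all its variables, then the integrals in $\d x$ and $\d\eta$ commute. This is the stochastic Fubini theorem \cite[Theorem 2.6]{Walsh}. We use Girsanov's theorem in the following form; see \cite[Theorem 10.14]{DZ}.

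\begin{proposition}\label{pr:Girsanov}
Let $h$ be a bounded predictable field, let $\varepsilon\in\R$, and put
\[
\rho_\varepsilon=\exp\left(-\varepsilon\int_0^T\!\int_0^Lh\,\d\eta-\frac{\varepsilon^2}2\int_0^T\!\int_0^Lh^2\,\d y\,\d s\right).
\]
Then $\E[\rho_\varepsilon]=1$, and under $\rho_\varepsilon\,\d\P$ the shifted noise $\eta(\d s\,\d y)+\varepsilon h(s,y)\,\d s\,\d y$ is a white noise on $[0,T]\times[0,L]$ for the same filtration.
\end{proposition}

\subsection{Two criteria for normal approximation}

Both criteria are classical, and we include their brief proofs.

\begin{proposition}\label{pr:MCLT}
Let $M_L$ be continuous martingales on $[0,T]$ starting from $0$. Suppose that $\sup_{t\le T}|\langle M_L\rangle_t-V(t)|\to0$ in probability as $L\to\infty$. Then $M_L$ converges in law in $C[0,T]$ to $\int_0^\bullet\sqrt{f(t)}\,\d B_t$.
\end{proposition}

\begin{proof}
By the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY}, $M_L(t)=W_L(\langle M_L\rangle_t)$ for a Brownian motion $W_L$ on an enlarged space. The law of the modulus of continuity of $W_L$ on $[0,V(T)+1]$ does not depend on $L$. Hence $\sup_{t\le T}|M_L(t)-W_L(V(t))|\to0$ in probability. Finally, $W_L\circ V$ has the law of the asserted limit.
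\end{proof}

\begin{proposition}\label{pr:Stein}
Let $F,\Gamma\in L^2(\Omega)$ with $\sigma^2=\E[F^2]>0$. Suppose that
\begin{equation}\label{IBP}
\E[F\varphi(F)]=\E[\Gamma\varphi'(F)]\qquad\text{for all $\varphi\in C^1(\R)$ with bounded derivative.}
\end{equation}
Then $\E[\Gamma]=\sigma^2$ and $d_{\rm TV}(F/\sigma,{\rm N}(0,1))\le2\sigma^{-2}\sqrt{\Var(\Gamma)}$.
\end{proposition}

\begin{proof}
The choice $\varphi(x)=x$ gives the first claim. Let $Z$ be standard normal and let $g:\R\to[0,1]$ be continuous. Stein's equation $\psi'(x)-x\psi(x)=g(x)-\E[g(Z)]$ has a $C^1$ solution with $|\psi'|\le2$; see \cite[Theorem 3.3.1]{NP}. By \eqref{IBP},
\[
\big|\E[g(F/\sigma)]-\E[g(Z)]\big|=\big|\E[\psi'(F/\sigma)(1-\Gamma/\sigma^2)]\big|\le2\sigma^{-2}\sqrt{\Var(\Gamma)} .
\]
The supremum of the left side over $g$ is the total variation distance.
\end{proof}

\subsection{Moments of the solution}

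For $k\ge2$, let $\X_k$ be the Banach space of predictable fields $g$ on $[0,T]\times[0,L]$, identified up to modification, with $|g|_k:=\sup_{t,x}\|g(t,x)\|_k<\infty$. Let $\K g$ be the predictable version of
\[
(\K g)(t,x)=\int_0^t\!\int_0^LG_{t-s}(x,y)g(s,y)\,\eta(\d s\,\d y),
\]
so that \eqref{mild} reads $u=m+\K u$.

\begin{lemma}\label{lem:mom}
For each $k\ge2$, the operator $\K$ has norm at most $1/2$ for an equivalent norm on $\X_k$, and $|(I-\K)^{-1}g|_k\le C|g|_k$. In particular, $u=\sum_{n\ge0}\K^nm$ and
\begin{equation}\label{mom}
|u|_k\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N(g)=\sup_{t,x}\e^{-\beta t}\|g(t,x)\|_k$. Since $m\le1$, \eqref{A1} gives $\int_0^LG_r(x,y)^2\,\d y\le1+r^{-1/2}$. Hence by \eqref{BDG},
\[
\mathcal N(\K g)^2\le z_k\,\mathcal N(g)^2\int_0^\infty\e^{-2\beta r}(1+r^{-1/2})\,\d r\le\tfrac14\,\mathcal N(g)^2
\]
for a large $\beta$ that depends only on $k$. Summing the Neumann series proves the lemma with $C=2\e^{\beta T}$.
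\end{proof}

\section{Asymptotic behavior of the quadratic variation}\label{sec:QV}

Both theorems rest on the following law of large numbers for the process $Q_L$ in \eqref{Q}.

\begin{proposition}\label{pr:LLN}
For all $t\in[0,T]$ and $L\ge1$, we have $\|Q_L(t)-f(t)\|_2\le CL^{-1/2}$.
\end{proposition}

We deduce it from the precise form of \eqref{idea}. Let $\kappa(t)=(4\pi t)^{-1/2}$ and $(\kappa*g)(t)=\int_0^t\kappa(t-s)g(s)\,\d s$.

\begin{lemma}\label{lem:renewal}
The process $\mathcal E_L=Q_L-1-\kappa*Q_L$ satisfies $\|\mathcal E_L(t)\|_2\le CL^{-1/2}$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Fix $(t,x)$ and consider the martingale
\[
Y_s=m(t,x)+\int_0^s\!\int_0^LG_{t-r}(x,y)u(r,y)\,\eta(\d r\,\d y),\qquad0\le s\le t .
\]
We have $Y_t=u(t,x)$. Applying $G_{t-s}$ to \eqref{mild} at time $s<t$ shows that $Y_s=(G_{t-s}u(s))(x)$. Thus It\^o's formula for $Y_t^2$ reads
\begin{align*}
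u(t,x)^2=m(t,x)^2&+\int_0^t\!\int_0^LG_{t-s}(x,y)^2u(s,y)^2\,\d y\,\d s\\
&+2\int_0^t\!\int_0^L(G_{t-s}u(s))(x)\,G_{t-s}(x,y)u(s,y)\,\eta(\d s\,\d y).
\end{align*}
By Minkowski's inequality, $\|(G_ru(s))(x)\|_4\le|u|_4$ for all $r$, $s$ and $x$. So the stochastic Fubini theorem allows us to integrate over $x\in[0,L]$. By symmetry and the semigroup property of $G$, the result is
\begin{align*}
L\,\mathcal E_L(t)=\int_0^L\{m(t,x)^2-1\}\,\d x&+\int_0^t\!\int_0^L\{G_{2(t-s)}(y,y)-\kappa(t-s)\}\,u(s,y)^2\,\d y\,\d s\\
&+2\int_0^t\!\int_0^L(G_{2(t-s)}u(s))(y)\,u(s,y)\,\eta(\d s\,\d y).
\end{align*}
We bound the three terms in $L^2(\Omega)$. The first is at most $4\sqrt T$, by \eqref{A3} and $1-m^2\le2(1-m)$. The second is at most $T|u|_4^2$, by \eqref{A2} and Minkowski's inequality. The third is at most $2\sqrt{TL}\,|u|_4^2$, by It\^o's isometry. Now divide by $L$ and use \eqref{mom}.
\end{proof}

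\begin{proof}[Proof of Proposition \ref{pr:LLN}]
Since $\int_0^t(s(t-s))^{-1/2}\,\d s=\pi$, we have $\kappa*\kappa\equiv1/4$. Substituting the equation $Q_L=1+\kappa*Q_L+\mathcal E_L$ into itself therefore gives
\[
Q_L(t)=1+\int_0^t\Big(\kappa(s)+\tfrac14Q_L(s)\Big)\d s+\mathcal E_L(t)+(\kappa*\mathcal E_L)(t).
\]
On the other hand, \eqref{f} shows that $f(0)=1$ and $f'=\kappa+\frac14f$. Subtracting and using Lemma \ref{lem:renewal}, we find
\[
\|Q_L(t)-f(t)\|_2\le CL^{-1/2}+\frac14\int_0^t\|Q_L(s)-f(s)\|_2\,\d s .
\]
The left side is bounded in $t$ by \eqref{mom}, and Gronwall's lemma finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{th:FCLT} and \ref{th:TV}}\label{sec:proofs}

Integrating \eqref{mild} in $x$ gives
\begin{equation}\label{rep}
\sqrt L\,\mathcal S_{L,t}=\frac1{\sqrt L}\int_0^t\!\int_0^Lm(t-s,y)u(s,y)\,\eta(\d s\,\d y)=M_L(t)-\frac{R_L(t)}{\sqrt L},
\end{equation}
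where, with $\ell=1-m$,
\[
M_L(t)=\frac1{\sqrt L}\int_0^t\!\int_0^Lu(s,y)\,\eta(\d s\,\d y),\qquad
R_L(t)=\int_0^t\!\int_0^L\ell(t-s,y)u(s,y)\,\eta(\d s\,\d y).
\]
The boundary term $R_L$ vanishes in the Neumann and periodic cases. The next result shows that it stays bounded in the Dirichlet case.

\begin{proposition}\label{pr:boundary}
The process $R_L$ has a continuous version, and $\E\big[\sup_{t\le T}|R_L(t)|^4\big]\le C$.
\end{proposition}

\begin{proof}
Let $0\le t<t+\delta\le T$. The semigroup property gives $\ell(r+\delta)-\ell(r)=G_r\ell(\delta)$ for $r>0$. By \eqref{A1} and \eqref{A3}, this nonnegative function on $[0,L]$ has integral at most $2\sqrt\delta$ and supremum at most $2\sqrt\delta\,(1+r^{-1/2})$. Also $\int_0^L\ell(r,y)^2\,\d y\le2\sqrt r$. Hence by \eqref{BDG} and \eqref{mom},
\begin{align*}
\|R_L(t+\delta)-R_L(t)\|_4^2
&\le C\int_0^\delta\!\int_0^L\ell(r,y)^2\,\d y\,\d r+C\int_0^t\!\int_0^L\{\ell(r+\delta,y)-\ell(r,y)\}^2\,\d y\,\d r\\
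&\le C\delta^{3/2}+C\delta\int_0^T(1+r^{-1/2})\,\d r\le C\delta .
\end{align*}
Thus $\E|R_L(t+\delta)-R_L(t)|^4\le C\delta^2$ and $R_L(0)=0$. Kolmogorov's continuity theorem \cite[Theorem I.2.1]{RY} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:FCLT}]
We have $\langle M_L\rangle_t=\int_0^tQ_L(s)\,\d s$, so Proposition \ref{pr:LLN} yields
\[
\E\Big[\sup_{t\le T}|\langle M_L\rangle_t-V(t)|\Big]\le\int_0^T\|Q_L(s)-f(s)\|_2\,\d s\le CL^{-1/2}.
\]
By Proposition \ref{pr:MCLT}, $M_L$ converges in law in $C[0,T]$ to $\int_0^\bullet\sqrt{f(t)}\,\d B_t$. By Proposition \ref{pr:boundary}, $R_L/\sqrt L\to0$ in probability in $C[0,T]$. The theorem follows from \eqref{rep}.
\end{proof}

For the rate of convergence we need a variable $\Gamma$ as in Proposition \ref{pr:Stein}. We obtain it by shifting the noise in the direction of the integrand in \eqref{rep}.

\begin{proposition}\label{pr:IBP}
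Let $t\in(0,T]$ and $F=\sqrt L\,\mathcal S_{L,t}$. There is a random variable $\Gamma$ that satisfies \eqref{IBP} and $\|\Gamma-V(t)\|_2\le CL^{-1/2}$.
\end{proposition}

\begin{proof}
Define $(\J g)(s,x)=\int_0^s(G_{s-r}g(r))(x)\,\d r$. By Minkowski's inequality, $|\J g|_2\le T|g|_2$. In the first two steps $L$ is fixed.

\emph{Step 1: a bounded shift.} Let $h$ and $\rho_\varepsilon$ be as in Proposition \ref{pr:Girsanov}. Replacing $\eta$ by the shifted noise turns $\K$ into $\K_\varepsilon g=\K g+\varepsilon\J(hg)$. For small $|\varepsilon|$, this operator has norm at most $3/4$ for the equivalent norm on $\X_2$ in Lemma \ref{lem:mom}. So we may define
\[
u_\varepsilon=\sum_{n\ge0}\K_\varepsilon^nm,\qquad F_\varepsilon=\frac1{\sqrt L}\int_0^L\{u_\varepsilon(t,x)-m(t,x)\}\,\d x .
\]
Thus $F_\varepsilon$ is a series of iterated integrals against the shifted noise, with deterministic kernels that do not depend on $\varepsilon$. The series converges in probability under $\P$, and hence under the equivalent measure $\rho_\varepsilon\,\d\P$. By Proposition \ref{pr:Girsanov}, the law of $F_\varepsilon$ under $\rho_\varepsilon\,\d\P$ is the law of $F$ under $\P$. For $\varphi$ as in \eqref{IBP}, this gives
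\begin{equation}\label{invariance}
\E[\rho_\varepsilon\,\varphi(F_\varepsilon)]=\E[\varphi(F)].
\end{equation}

Subtracting $u=m+\K u$ from $u_\varepsilon=m+\K_\varepsilon u_\varepsilon$, we get $u_\varepsilon-u=\varepsilon(I-\K)^{-1}\J(hu_\varepsilon)$. This shows first that $|u_\varepsilon-u|_2=O(\varepsilon)$, and then that
\[
|u_\varepsilon-u-\varepsilon w_h|_2=O(\varepsilon^2),\qquad\text{where }w_h=(I-\K)^{-1}\J(hu).
\]
So $F_\varepsilon$ is differentiable in $L^2(\Omega)$ at $\varepsilon=0$, and so is $\varphi(F_\varepsilon)$, because $\varphi'$ is bounded. The same holds for $\rho_\varepsilon$, because a martingale with bounded quadratic variation has all exponential moments. Differentiating \eqref{invariance} at $\varepsilon=0$ gives
\begin{equation}\label{Bismut}
\E\left[\varphi(F)\int_0^T\!\int_0^Lh\,\d\eta\right]=\frac1{\sqrt L}\,\E\left[\varphi'(F)\int_0^Lw_h(t,x)\,\d x\right].
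\end{equation}

\emph{Step 2: the choice of $\Gamma$.} Let $v(s,y)=m(t-s,y)u(s,y)$ for $s\le t$ and $v(s,y)=0$ for $s>t$. The bounded fields $h_n=v\bm1_{\{|v|\le n\}}$ satisfy $|v-h_n|\le u^2/n$ pointwise. By \eqref{mom} with $k=6$, $h_n\to v$ and $h_nu\to vu$ in $\X_2$. Therefore \eqref{Bismut} also holds for $h=v$. Since $\int_0^T\int_0^Lv\,\d\eta=\sqrt L\,F$ by \eqref{rep}, we obtain \eqref{IBP} with
\[
\Gamma=\frac1L\int_0^Lw_v(t,x)\,\d x .
\]

\emph{Step 3: the estimate.} By Lemma \ref{lem:mom}, $|w_v|_2\le C|u|_4^2\le C$. We integrate the equation $w_v=\J(vu)+\K w_v$ in $x$ at time $t$ and find
\begin{align*}
\Gamma-V(t)=\int_0^t\{Q_L(s)-f(s)\}\,\d s&-\frac1L\int_0^t\!\int_0^L\{1-m(t-s,y)^2\}\,u(s,y)^2\,\d y\,\d s\\
&+\frac1L\int_0^t\!\int_0^Lm(t-s,y)\,w_v(s,y)\,\eta(\d s\,\d y).
\end{align*}
In $L^2(\Omega)$, the first term is at most $CL^{-1/2}$ by Proposition \ref{pr:LLN}. The second is at most $CL^{-1}$ by \eqref{A3} and \eqref{mom}. The third is at most $CL^{-1/2}$ by It\^o's isometry.
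\end{proof}

\begin{proof}[Proof of Theorem \ref{th:TV}]
Take $T=t$, and let $F$, $\Gamma$ and $C$ be as in Proposition \ref{pr:IBP}. The variance $\sigma^2$ of $F$ is positive by \eqref{rep}, because $\E[u(s,y)]=m(s,y)>0$ for $0<y<L$. Since $\Var(\Gamma)\le\|\Gamma-V(t)\|_2^2$ and $V(t)\ge t$, Proposition \ref{pr:Stein} gives
\[
d_{\rm TV}(F/\sigma,{\rm N}(0,1))\le\frac{2C}{\sigma^2\sqrt L}\qquad\text{and}\qquad\sigma^2=\E[\Gamma]\ge t-\frac C{\sqrt L}.
\]
If $C/\sqrt L\le t/2$, the distance is therefore at most $4C/(t\sqrt L)$. Otherwise this bound exceeds $1$ and holds trivially. The theorem follows with $c(t)=4C/t$.
\end{proof}

\appendix
\section{Appendix}

Let $\bm p_t(x)=(2\pi t)^{-1/2}\e^{-x^2/(2t)}$. The Neumann kernel (sign $+$) and the Dirichlet kernel (sign $-$) on $[0,L]$ are
\[
G_t(x,y)=\sum_{n\in\Z}\big\{\bm p_t(x-y+2nL)\pm\bm p_t(x+y+2nL)\big\},
\]
and the periodic kernel is $G_t(x,y)=\sum_{n\in\Z}\bm p_t(x-y+nL)$. They are the transition densities of Brownian motion reflected at the endpoints, killed at the endpoints, and taken modulo $L$, respectively. So they are nonnegative and symmetric, and they have the semigroup property. Moreover $m\le1$, with equality in the Neumann and periodic cases.

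\begin{lemma}
For each of the three kernels and all $t>0$ and $L\ge1$,
\begin{align}
\sup_{x,y\in[0,L]}G_t(x,y)&\le1+t^{-1/2},\label{A1}\\
\int_0^L\big|G_t(y,y)-(2\pi t)^{-1/2}\big|\,\d y&\le1,\label{A2}\\
\int_0^L\{1-m(t,y)\}\,\d y&\le2\sqrt t.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
Let $a>0$ and $z\in\R$. An interval of length $b$ contains at most $1+b/a$ points of $z+a\Z$. Apply this to the intervals $\{\bm p_t>\lambda\}$ and integrate over $0<\lambda<\bm p_t(0)$ to get
\begin{equation}\label{lattice}
\sum_{n\in\Z}\bm p_t(z+na)\le\bm p_t(0)+\frac1a .
\end{equation}
Hence $G_t(x,y)\le2\bm p_t(0)+1/L$ in all three cases, which gives \eqref{A1}.

In the periodic case, \eqref{lattice} shows that $0\le G_t(y,y)-\bm p_t(0)\le1/L$. In the other two cases it shows that
\[
|G_t(y,y)-\bm p_t(0)|\le\frac1{2L}+\sum_{n\in\Z}\bm p_t(2y+2nL),
\]
and the last sum has integral $1/2$ over $[0,L]$. This proves \eqref{A2}.

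Only the Dirichlet case of \eqref{A3} needs proof. There $1-m(t,y)$ is the probability that $y+B$ leaves $(0,L)$ by time $t$. With $B_t^*=\max_{s\le t}B_s$, it is at most $\P(B^*_t\ge y)+\P(B^*_t\ge L-y)$. Its integral over $[0,L]$ is therefore at most $2\E[B_t^*]=2\sqrt{2t/\pi}\le2\sqrt t$.
\end{proof}

\end{document}
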